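\documentclass[preprint,10pt]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The Complete Entropy Relations of Rotating (A)dS Black Holes in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all universal relations among the horizon entropies of the general Kerr-(A)dS black hole in every dimension $d\geq4$, in Einstein and $f(R)$ gravity. Here ``universal'' means independent of the mass and of all other conserved charges. The results rest on a closed formula for the polynomial whose roots are the entropies. In even dimensions there are exactly $d/2$ independent universal relations, of which the known entropy sum is one. We give all of them and prove that they characterize the entropies of a Kerr-(A)dS solution. Moreover, every elementary symmetric polynomial of even order in the entropies depends only on the angular momenta and the cosmological constant, and the known entropy product is the last member of this family. In odd dimensions no nontrivial universal relation exists, the entropy product generates all mass independent symmetric polynomials, and the sum of the squared entropies is linear in the mass and independent of the angular momenta. For static charged black holes, all universal relations follow from one identity among three horizons. The family of mass independent products is also established for the charged rotating black hole of six dimensional gauged supergravity.
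\end{abstract}
\maketitle

\section{Introduction}
The entropies of the different horizons of one black hole obey simple algebraic identities, which are often regarded as a hint about its microscopic description. The oldest example is the product of the event and Cauchy horizon entropies in four dimensional Einstein-Maxwell theory, which does not depend on the mass \cite{Ansorg}. Cveti\v{c}, Gibbons and Pope extended this to rotating AdS black holes in higher dimensions \cite{CGP} (see also \cite{CLP}). Their product runs over all roots of the horizon equation, including the negative and complex ones, called virtual horizons. Mass independence can be lost if only the physical horizons are kept \cite{Visser,Tello}, or if higher curvature terms are added \cite{Castro}.

Some relations contain no conserved charge at all. For static charged (A)dS black holes with $D$ horizons, Wang, Xu and Meng \cite{WXM} found
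\begin{align}\label{eq:WXM}
\sum_{1\leq i<j\leq D}(S_iS_j)^{\frac{1}{d-2}}=-k\ell^2\Bigl(\frac{\cA}{4}\Bigr)^{\frac{2}{d-2}},
\qquad \ell^2=\frac{(d-1)(d-2)}{2\Lambda},
\end{align}
where $k$ and $\cA$ are the curvature and the volume of a horizon of unit radius. They left the rotating case open. Another relation of this kind is the entropy sum \cite{Sum4,SumD}. Du and Tian proved it for Kerr-(A)dS black holes in all dimensions \cite{DuTian}, and it was later connected with the first law \cite{ZhangGao,LiuMeng} and with the sum of the Euclidean actions \cite{Hristov,ZhaoLu}. Several further relations are known in three and four dimensions \cite{Visser,Note,Galaxies,Hennig}. For general rotation in higher dimensions, the sum and the product are to our knowledge the only relations among the entropies found so far, and it has not been known how many exist.

In this paper we find them all. We call an identity $F(S_1,\dots,S_D)=\text{const}$ \emph{universal} if it holds on an open set of solutions with fixed $\Lambda\neq0$ and $k$. Here $F$ may be any nonconstant locally analytic function, so fractional powers are allowed. We call $F$ \emph{mass independent} if, at fixed $\Lambda$ and $k$, its value is a function of the angular momenta $J_j$ and the electric charge only. Let $S_0=\cA\ell^{d-2}/4$, which for spherical horizons and $\Lambda>0$ is the entropy of empty de Sitter space. For the Kerr-(A)dS black hole in $d=2n+2$ dimensions we obtain
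\begin{align}\label{eq:intro}
\sum_{i_1<\dots<i_{2l+2}}S_{i_1}\cdots S_{i_{2l+2}}
=(2\pi)^{2l}S_0^2\sum_{j_1<\dots<j_l}J_{j_1}^2\cdots J_{j_l}^2,\qquad l=0,1,\dots,n .
\end{align}
The case $l=n$ is the product of \cite{CGP}. The case $l=0$, namely $\sum_{i<j}S_iS_j=S_0^2$, is a universal relation that replaces (\ref{eq:WXM}) under rotation. Besides it and the entropy sum there are exactly $n-1$ more universal relations, and we give them in closed form. In odd dimensions we prove that no replacement for (\ref{eq:WXM}) exists. In both cases we also classify the mass independent symmetric polynomials.

Section II treats static charged black holes, where the argument is short. Section III contains the main results, on rotating black holes. Section IV carries them over to $f(R)$ gravity and Section V summarizes. A black hole with both charge and rotation is studied in the Appendix.

\section{Static (A)dS Black Holes in Einstein-Maxwell Gravity}
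We set $G=1$ and make radii and metric parameters dimensionless by dividing by powers of $\ell$. In AdS spacetime $\ell$ is imaginary. This causes no difficulty, because our arguments hold for complex parameters. Throughout the paper we write
\begin{align}
s_i=\frac{S_i}{S_0},\qquad
\chi(s)=\prod_{i=1}^{D}(s-s_i)=\sum_{l=0}^{D}(-1)^le_l\,s^{D-l},
\end{align}
so that $e_l$ is the $l$th elementary symmetric polynomial of the $s_i$. We call $\chi$ the entropy polynomial.

\subsection{Three Horizons}
The action $\frac{1}{16\pi}\int \dd^dx\sqrt{-g}\,(R-2\Lambda-F_{\mu\nu}F^{\mu\nu})$ has static solutions with metric function
\begin{align}
V(r)=k-\frac{2M}{r^{d-3}}+\frac{Q^2}{r^{2(d-3)}}-r^2 ,
\end{align}
where $M$ and $Q$ are the mass and charge parameters. With $p=d-2$, the horizons are the $D=2p$ roots $r_i$ of
\begin{align}\label{eq:staticDelta}
\Delta(r)=r^{2p}-kr^{2p-2}+2Mr^{p-1}-Q^2,
\end{align}
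and $s_i=r_i^p$. In terms of $t_i=r_i^{p-1}$ the horizon equation is
\begin{align}\label{eq:parabola}
s_i^2=kt_i^2-2Mt_i+Q^2 .
\end{align}
Distinct horizons have distinct $t_i$, except for the pairs $\pm r_i$ in odd dimensions. The second divided difference of (\ref{eq:parabola}) removes $M$ and $Q$. Hence any three horizons with distinct $t_i$ satisfy
\begin{align}\label{eq:three}
\sum_{i=1}^{3}\frac{S_i^2}{\prod_{j\neq i}(S_i^{\gamma}-S_j^{\gamma})}
=k\ell^2\Bigl(\frac{\cA}{4}\Bigr)^{\frac{2}{d-2}},\qquad \gamma=\frac{d-3}{d-2},
\end{align}
where the branch is fixed by $s_i^\gamma=t_i$. Up to sign, the constant is that of (\ref{eq:WXM}), but three horizons now suffice in place of $2d-4$. For a charged de Sitter black hole they can be taken to be the Cauchy, event and cosmological horizons. This extends to all $d$ the elimination of virtual horizons introduced by Visser in four dimensions \cite{Visser}.

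The number three cannot be lowered. For any $r_1,r_2$ with $t_1\neq t_2$, the two equations (\ref{eq:parabola}) have a unique solution for $M$ and $Q^2$, so two entropies vary freely. Equation (\ref{eq:three}) for the triple $(1,2,i)$ then says precisely that $r_i$ is a root of (\ref{eq:staticDelta}) with these $M$ and $Q^2$. Therefore \emph{every universal relation of the static charged family, including (\ref{eq:WXM}), follows from (\ref{eq:three})}, together with the pairing of the roots when $d$ is odd.

\subsection{All Horizons}
Relations without fractional powers come from $\chi$. Since $\prod_{\zeta^p=s}(\zeta-r_i)=\pm(s-s_i)$, with the same sign for all $2p$ roots, we have $\chi(s)=\prod_{\zeta^p=s}\Delta(\zeta)$. Put $L=s^2-Q^2$ and $t=s/\zeta$, and define $\mu_\pm$ by $\mu_++\mu_-=-2M$ and $\mu_+\mu_-=-kL$. Then $L\Delta(\zeta)=(L-\mu_+t)(L-\mu_-t)$, and $t$ runs over the $p$th roots of $s^{p-1}$. Taking the product gives
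\begin{align}\label{eq:staticchi}
\chi(s)=(s^2-Q^2)^p+(-k)^ps^{2p-2}-s^{p-1}(\mu_+^p+\mu_-^p).
\end{align}
The last bracket is a polynomial in $M$ and $kL$. In even dimensions the mass therefore enters only the odd part of $\chi$, and
\begin{align}\label{eq:staticeven}
e_2=k^p-pQ^2,\qquad e_{2l}=\binom{p}{l}(-Q^2)^l,\quad 2\leq l\leq p .
\end{align}
The case $l=p$ is the product in \cite{WXM}, and $e_2$ for $d=4$ appears in \cite{Galaxies}. In odd dimensions the second formula still holds for $2l>p+1$.

It was observed in \cite{WXM} that the entropy product becomes mass dependent at $Q=0$. Equation (\ref{eq:staticchi}) explains this. At $Q=0$, $d-3$ of the entropies vanish. The product of the others is $e_{d-1}$, which comes from the last term of (\ref{eq:staticchi}) and depends on the mass for every $Q$.

\section{Rotating (A)dS Black Holes in Einstein Gravity}
\subsection{The Entropy Polynomial}
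Write $d=2n+2-\epsilon$, with $\epsilon=0$ in even and $\epsilon=1$ in odd dimensions. The general Kerr-(A)dS metric \cite{GLPP} has a mass parameter $m$ and rotation parameters $a_1,\dots,a_n$. Its horizons are the $D=2n+2$ roots of
\begin{align}
\Delta(r)=(1-r^2)\prod_{j=1}^n(r^2+a_j^2)-2mr^{1+\epsilon}.
\end{align}
We assume $m\neq0$ and $\Xi_j\equiv1+a_j^2\neq0$, and introduce
\begin{align}\label{eq:nubeta}
\Xi=\prod_{j}\Xi_j,\qquad \nu=\frac{2m}{\Xi},\qquad \beta_j=\frac{\nu}{\Xi_j}.
\end{align}
The entropies, the mass $E$ and the angular momenta of \cite{GPP}, continued in $\ell^2$ when $\Lambda>0$, are
\begin{gather}
s_i=\frac{1}{r_i^{\epsilon}}\prod_j\frac{r_i^2+a_j^2}{\Xi_j}=\frac{\nu r_i}{1-r_i^2},\label{eq:si}\\
\cE\equiv\frac{2\pi\ell E}{S_0}=\sum_j\beta_j-\frac{\epsilon\nu}{2},\qquad
\cJ_j\equiv\frac{2\pi J_j}{S_0}=a_j\beta_j .
\end{gather}
Note that $\cJ_j^2=\beta_j(\nu-\beta_j)$. The second form of (\ref{eq:si}) follows from $\Delta(r_i)=0$ and was used in \cite{DuTian} to compute the entropy sum. If some $a_j$ vanishes, $r=0$ is a root, and we keep it with $s=0$.

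The key observation is that this second form is invariant under $r\to-1/r$. Let $r$ be a free variable and put
\begin{align}
s=\frac{\nu r}{1-r^2},\qquad u=\frac{s}{r},\qquad v=sr,\qquad x=s^2 .
\end{align}
Then $u-v=\nu$ and $uv=x$. The inversion $r\to-1/r$ fixes $s$ and exchanges $u$ with $-v$. Any polynomial in $u,v$ that is invariant under it is therefore a polynomial in $\nu$ and $x$. Define
\begin{align}
P=\prod_j(u-\beta_j),\qquad \bar P=\prod_j(v+\beta_j),\qquad
B(x)=P\bar P=\prod_j(x+\cJ_j^2).
\end{align}
Because $u-\beta_j=u(r^2+a_j^2)/\Xi_j$, we have
\begin{align}\label{eq:half}
\frac{u^n\Delta(r)}{\Xi\,(1-r^2)}=P-sr^{\epsilon}u^n .
\end{align}
Multiply (\ref{eq:half}) by its image under the inversion. Since $(1-r^2)(1-r^{-2})=-\nu^2/s^2$, the left side becomes a nonzero constant times $s^{2n+2}\Delta(r)\Delta(-1/r)$. The same is true of $\chi(s)$, because
\begin{align}
s-s_i=-\frac{s\,(r-r_i)(-1/r-r_i)}{1-r_i^2},
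\end{align}
and $r_i^2\neq1$ when $m\neq0$. Hence $\chi(s)$ is proportional to $[P-sr^\epsilon u^n][\bar P-s(-r)^{-\epsilon}v^n]$. Expanding the product, we arrive at
\begin{align}
\chi(s)&=s^{2n+2}-sX(s^2)+B(s^2), & X&=u^n\bar P+v^nP & &(d\text{ even}),\label{eq:chieven}\\
\chi(s)&=s^{2n+2}+s^2Y(s^2)-B(s^2), & Y&=u^{n-1}\bar P-v^{n-1}P & &(d\text{ odd}).\label{eq:chiodd}
\end{align}
To make $X$ and $Y$ explicit, let $b_h$ be the elementary symmetric polynomials of the $\beta_j$, and let $w_h=u^h+(-v)^h$. Then $w_0=2$, $w_1=\nu$ and $w_{h+1}=\nu w_h+xw_{h-1}$, so $w_h$ has degree $\lfloor h/2\rfloor$ in $x$. Expanding $P$ and $\bar P$ gives
\begin{align}
X(x)&=\sum_{h=0}^nb_hw_hx^{n-h}=2x^n+(\nu b_1+2b_2)x^{n-1}+\cdots,\label{eq:X}\\
Y(x)&=-\nu x^{n-1}+\sum_{h=1}^nb_hw_{h-1}x^{n-h}=(2b_1-\nu)x^{n-1}+\cdots .\label{eq:Y}
\end{align}
In particular the right sides of (\ref{eq:chieven}) and (\ref{eq:chiodd}) are monic, which confirms their normalization. For $d=4$, the equation $\chi(s)=0$ is the known mass formula of the Kerr-AdS black hole \cite{CCK}.

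\subsection{Even Dimensions}\label{sec:even}
Comparing coefficients in (\ref{eq:chieven}) shows that
\begin{align}\label{eq:XB}
X(x)=\sum_{l=0}^ne_{2l+1}x^{n-l},\qquad B(x)=\sum_{l=0}^ne_{2l+2}x^{n-l}.
\end{align}
Since $B=\prod_j(x+\cJ_j^2)$, the second equation proves (\ref{eq:intro}). The first gives $e_1=2$, the entropy sum of \cite{DuTian}. Using $\nu b_1=\sum_j(\cJ_j^2+\beta_j^2)$, it also gives $e_3=\cE^2+\sum_j\cJ_j^2$. The first three relations thus have the same form in all even dimensions:
\begin{align}\label{eq:firstthree}
\sum_iS_i=2S_0,\qquad \sum_{i<j}S_iS_j=S_0^2,\qquad
\sum_{i<j<l}S_iS_jS_l=4\pi^2S_0\Bigl(\ell^2E^2+\sum_jJ_j^2\Bigr).
\end{align}

The remaining universal relations come from the identity $X^2-4x^nB=(u^n\bar P-v^nP)^2$. The bracket changes sign under the inversion, so it equals $(u+v)W(x)$ for some polynomial $W$. Also $(u+v)^2=4x+\nu^2$ and $X(0)=\nu^nb_n\neq0$. We have shown that
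\begin{align}\label{eq:complete}
e_1=2,\qquad e_2=1,\qquad X(x)^2-4x^nB(x)=(4x+\nu^2)\,W(x)^2,\qquad e_{2n+1}\neq0 .
\end{align}
In words, a polynomial built from the entropies alone is a linear factor times a perfect square.

These conditions are also sufficient. Take any complex numbers $s_1,\dots,s_{2n+2}$, define $X$ and $B$ by (\ref{eq:XB}), and suppose that (\ref{eq:complete}) holds for some number $\nu$ and some polynomial $W$. The first two conditions give $\deg W\leq n-1$. At $x=0$ we find $\nu^2W(0)^2=X(0)^2\neq0$. So $\nu\neq0$, and we may choose the sign of $W$ such that $\nu W(0)=X(0)$. With $v=u-\nu$ and $x=uv$, consider the two polynomials in $u$
\begin{align}
U_\pm=\tfrac12\bigl[X(x)\pm(u+v)W(x)\bigr].
\end{align}
They are monic of degree $2n$ and satisfy $U_++U_-=X$ and $U_+U_-=u^nv^nB$. At $u=0$ we have $U_-=X(0)\neq0$, so $u^n$ divides $U_+$. We can therefore write $U_+=u^n\prod_j(v+\beta_j)$ with complex numbers $\beta_j$. The exchange of $u$ and $-v$ turns $U_+$ into $U_-$, so $U_-=v^n\prod_j(u-\beta_j)$. Setting $u=0$ once more shows that no $\beta_j$ vanishes. Thus $X=u^n\bar P+v^nP$ and $B=P\bar P$. By (\ref{eq:chieven}), the $s_i$ are the entropies of the solution with
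\begin{align}
a_j^2=\frac{\nu}{\beta_j}-1,\qquad 2m=\frac{\nu^{n+1}}{\prod_j\beta_j}.
\end{align}
We conclude that \emph{$2n+2$ complex numbers are the horizon entropies of a Kerr-(A)dS solution in $d=2n+2$, with possibly complex parameters, if and only if they satisfy (\ref{eq:complete}) for some $\nu$ and $W$.} Every universal relation is therefore a consequence of (\ref{eq:complete}).

One can eliminate $\nu$ and $W$ if desired. The polynomial $Z=X^2-4x^nB$ begins with $4(e_3-e_4)x^{2n-1}=4\cE^2x^{2n-1}$. For $E\neq0$ it shares the factor $W$, of degree $n-1$, with its derivative. So the first $n-1$ principal subresultant coefficients of $Z$ and $Z'$ vanish, and these are polynomials in the $e_l$. For example, in $d=6$ put $\phi=e_3-e_4$ and $\psi=e_5-e_6$. Then $Z=4\phi x^3+(e_3^2+4\psi)x^2+2e_3e_5x+e_5^2$. Dividing its discriminant by $-16e_5^2$ gives the third universal relation,
\begin{align}
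\psi\,(e_3^2+4\psi)^2-\phi\,e_3e_5\,(e_3^2+36\psi)+27\phi^2e_5^2=0 .
\end{align}

\subsection{Odd Dimensions}
For $d=2n+1$ the roots and the entropies come in pairs of opposite sign. This pairing is the reason why the entropy sum vanishes \cite{SumD,DuTian}. We regard its consequences as trivial, and label one horizon from each pair by $i=1,\dots,n+1$. Then $\chi=\prod_{i=1}^{n+1}(x-s_i^2)$. By (\ref{eq:chiodd}) and (\ref{eq:Y}), its $x^n$ coefficient is $2\cE-1$ and its constant term is $-\prod_j\cJ_j^2$. Hence
\begin{align}\label{eq:odd}
\sum_{i=1}^{n+1}S_i^2=S_0^2-4\pi\ell S_0E,\qquad
\prod_{i=1}^{n+1}S_i^2=(-4\pi^2)^nS_0^2\prod_{j=1}^nJ_j^2 .
\end{align}
The second relation is the product of \cite{CGP}. The first is complementary to it, being linear in the mass and free of the angular momenta. Both are real in AdS spacetime, since only even powers of $\ell$ occur.

\subsection{The Number of Universal Relations}
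We count the universal relations with the first law, a tool applied to the entropy sum and product in \cite{ZhangGao}. It reads \cite{GPP}
\begin{align}\label{eq:firstlaw}
T_i\,\dd S_i=\dd E-\sum_j\Omega_{ij}\,\dd J_j,\qquad
\ell T_i=\frac{\Delta'(r_i)}{4\pi\prod_j(r_i^2+a_j^2)},\qquad
\ell\,\Omega_{ij}=\frac{a_j\Xi_j}{r_i^2+a_j^2}-a_j .
\end{align}
After $m$ is eliminated, this is an identity between rational functions of $r_i$, $a_j$ and $\ell$. It therefore holds at every root and for both signs of $\Lambda$.

Call a solution generic if the roots are simple, the $a_j^2$ are nonzero and distinct, and $\dd E\wedge\dd J_1\wedge\dots\wedge\dd J_n\neq0$. Generic solutions are dense. Indeed, the roots are simple for small $m$ when the $a_j^2$ are nonzero and distinct, and the Jacobian of $(E,J_j)$ with respect to $(m,a_j)$ is diagonal and invertible when all $a_j$ vanish.

At a generic solution choose any $n+1$ horizons, from different pairs if $d$ is odd, and number them $1,\dots,n+1$. Their $r_i^2$ are distinct; for even $d$ this follows from $\Delta(r)-\Delta(-r)=-4mr$. No $r_i^2$ equals $-a_j^2$, because $ma_j\neq0$. The exterior product of the equations (\ref{eq:firstlaw}) is
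\begin{align}
\Bigl(\prod_{i=1}^{n+1}T_i\Bigr)\dd S_1\wedge\dots\wedge\dd S_{n+1}
=\det\bigl(1,-\Omega_{i1},\dots,-\Omega_{in}\bigr)\;\dd E\wedge\dd J_1\wedge\dots\wedge\dd J_n .
\end{align}
Suppose the determinant vanished. Then some function $\alpha_0+\sum_j\alpha_j/(\rho+a_j^2)$, with coefficients not all zero, would vanish at the $n+1$ points $\rho=r_i^2$. Its numerator has degree at most $n$, so it would vanish identically. This is impossible because the poles are distinct.

It follows that \emph{any such $n+1$ entropies are local coordinates on the space of solutions}. They obey no universal relation, and each further entropy is locally a function of them. This has three consequences.

First, in even dimensions there are exactly $(2n+2)-(n+1)=d/2$ functionally independent universal relations. They are the content of (\ref{eq:complete}).

Second, in odd dimensions there is no nontrivial universal relation. In particular the left side of (\ref{eq:WXM}), which reduces to $-\sum_{i=1}^{n+1}S_i^{2/(d-2)}$, is not constant under general rotation, and no other function can take its place.

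Third, for even $d\geq6$ every universal relation involves a virtual horizon. To see this, restore $\ell$ and take real parameters. As a polynomial in $r^2$, $(1-r^2/\ell^2)\prod_j(r^2+a_j^2)$ has only real zeros, and at most one is positive. Descartes' rule is exact for real-rooted polynomials, so the coefficients change sign at most once. The mass term adds at most two changes. Thus $\Delta$ has at most three positive roots, whereas a universal relation needs at least $n+2\geq4$ horizons. This is in contrast with the static relation (\ref{eq:three}).

\subsection{All Mass Independent Polynomials}
Let $F$ be a mass independent symmetric polynomial in the $2n+2$ entropies. By (\ref{eq:chieven})--(\ref{eq:Y}), its value is a polynomial $\Phi(\nu,\beta_1,\dots,\beta_n)$, symmetric in the $\beta_j$. The vector field
\begin{align}
\frac{\partial}{\partial\nu}+\sum_j\frac{\beta_j}{2\beta_j-\nu}\frac{\partial}{\partial\beta_j}
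\end{align}
preserves every $\cJ_j^2$, so it annihilates $\Phi$ on an open set of solutions. Being a rational identity, this extends to all complex $\nu$ and $\beta_j$. Consequently $\Phi$ does not depend on $\nu$ after the substitution
\begin{align}\label{eq:branch}
\beta_j=\frac{\nu}{2}+z_j,\qquad z_j=\pm\sqrt{\frac{\nu^2}{4}-\cJ_j^2},
\end{align}
for any complex constants $\cJ_j$ and any choice of signs.

Let $d$ be even, and take the $\cJ_j^2$ nonzero and distinct. Continuing $\nu$ around $2\cJ_j$ reverses $z_j$ alone and leaves $\Phi$ unchanged. So $\Phi$ is even in each $z_j$, and is a polynomial in $\nu$ and the $\cJ_j^2$. It is independent of $\nu$ and symmetric in the $\cJ_j^2$, hence a polynomial in the coefficients of $B$. Therefore \emph{in even dimensions every mass independent symmetric polynomial agrees, on all solutions, with a polynomial in $e_4,e_6,\dots,e_d$}. The list (\ref{eq:intro}) is complete.

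Now let $d$ be odd, and write $\chi=x^{n+1}+c_1x^n+\dots+c_{n+1}$. Then $F$ is a polynomial in the $c_l$, and $c_{n+1}=-\prod_j\cJ_j^2$ is the product of all $2n+2$ entropies $s_i$. Send $\nu\to\infty$ at fixed $\cJ_j$ and $x$, on the branch of (\ref{eq:branch}) where
\begin{align}
\beta_n=\nu+O(\nu^{-1}),\qquad \beta_j=\frac{\cJ_j^2}{\nu}+O(\nu^{-3})\quad(j<n).
\end{align}
We may take $u=\nu+O(\nu^{-1})$ and $v=O(\nu^{-1})$. From
\begin{align}
Y=(v+\beta_n)\prod_{j<n}(x+\beta_ju)-(u-\beta_n)\prod_{j<n}(x-\beta_jv)
\end{align}
we get $\chi/\nu\to x\prod_{j<n}(x+\cJ_j^2)$. Thus $c_l/\nu\to\sigma_{l-1}$ for $1\leq l\leq n$, where $\sigma_0=1,\sigma_1,\dots,\sigma_{n-1}$ are the elementary symmetric polynomials of $\cJ_1^2,\dots,\cJ_{n-1}^2$.

Suppose that $F$ has total degree $K\geq1$ in $c_1,\dots,c_n$, and let $F_K$ be its homogeneous part of that degree. Since $F$ stays constant in the limit, $F/\nu^K\to0$, which gives
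\begin{align}
F_K(1,\sigma_1,\dots,\sigma_{n-1};\,c_{n+1})=0,\qquad c_{n+1}=-\sigma_{n-1}\cJ_n^2 .
\end{align}
As the $\cJ_j$ vary, $(\sigma_1,\dots,\sigma_{n-1},c_{n+1})$ covers a dense subset of $\mathbb{C}^n$. By homogeneity $F_K$ vanishes identically, a contradiction. Therefore \emph{in odd dimensions every mass independent symmetric polynomial is a polynomial in the entropy product}.

\section{(A)dS Black Holes in $f(R)$ Gravity}
Consider the action $\frac{1}{16\pi}\int\dd^dx\sqrt{-g}\,[R+f(R)]$ and its solutions of constant curvature $R_0\neq0$, with $1+f'(R_0)\neq0$. The field equations reduce to
\begin{align}
2R_0[1+f'(R_0)]=d\,[R_0+f(R_0)],\qquad R_{\mu\nu}=\frac{R_0}{d}g_{\mu\nu}.
\end{align}
For each root $R_0$ of the first equation, the Kerr-(A)dS metrics with $\ell^2=d(d-1)/R_0$ are solutions. Their entropies, mass and angular momenta are the Einstein values multiplied by $1+f'(R_0)$. If $S_0$ is multiplied by the same factor, then $s_i$, $\cE$ and $\cJ_j$ are unchanged, and all of Section III remains valid. For example, in even dimensions and for arbitrary rotation,
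\begin{align}
\sum_{i<j}S_iS_j=\frac{\cA^2}{16}\,[1+f'(R_0)]^2\left(\frac{d(d-1)}{R_0}\right)^{d-2}.
\end{align}
In the same way, Section II applies to the four dimensional static solution with charge parameter $q$ \cite{Moon,WXM}, after the replacement $Q^2\to q^2/[1+f'(R_0)]$.

\section{Conclusion}
We have computed the entropy polynomial of static charged and of general rotating (A)dS black holes, with the following results.
\begin{enumerate}
\item In even dimensions the Kerr-(A)dS black hole has exactly $d/2$ independent universal relations. They are given by (\ref{eq:complete}), which is both necessary and sufficient. For $d\geq6$ none of them can be written with physical horizons only.
\item In even dimensions all elementary symmetric polynomials of even order are mass independent, with the values (\ref{eq:intro}). Up to universal relations, they generate all mass independent symmetric polynomials. The mass first appears at third order, through (\ref{eq:firstthree}).
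\item In odd dimensions general rotation leaves no nontrivial universal relation, and the entropy product generates all mass independent symmetric polynomials. The sum of the squared entropies measures the mass, through (\ref{eq:odd}).
\item For static charged black holes, (\ref{eq:WXM}) and all other universal relations follow from the three-horizon identity (\ref{eq:three}).
\end{enumerate}

The counting refers to the full Kerr-(A)dS family. Subfamilies, such as those with vanishing or equal rotation parameters, can obey additional relations. We have not worked out the inequalities that select real parameters in (\ref{eq:complete}). The Appendix shows that the mass independence of the even orders survives in one theory when charge and rotation are both present. Whether it holds for all even dimensional supergravity black holes, and what it means in the dual field theory, remain open.

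\appendix
\section{Charged Rotating Black Holes in Six Dimensional Gauged Supergravity}
We consider the solution of Chow \cite{Chow}, with parameters $m,a,b,q$. Here lengths are measured in units of the AdS radius, so $S_0=2\pi^2/3$, $\Xi_a=1-a^2$ and $\Xi_b=1-b^2$. Let $\Pi(r)=(r^2+a^2)(r^2+b^2)$. The horizons are the six roots of
\begin{align}
\Delta(r)=\Pi(r)+[r(r^2+a^2)+q][r(r^2+b^2)+q]-2mr .
\end{align}
With $y_i=\Pi(r_i)+qr_i$ and $K_a=2m+q\Xi_b$, the thermodynamic quantities of \cite{Chow} are
\begin{align}
s_i=\frac{y_i}{\Xi_a\Xi_b},\qquad
\cJ_a=\frac{2\pi J_a}{S_0}=\frac{aK_a}{\Xi_a^2\Xi_b},\qquad
\cQ^2\equiv\frac{Q^2}{\pi^2}=\frac{q(2m+q)}{\Xi_a^2\Xi_b^2},
\end{align}
and $K_b$, $\cJ_b$ follow from $a\leftrightarrow b$. Introduce the polynomial, quadratic in $r$,
\begin{align}
H(r,y)=Lr^2-[2m+q(\Xi_a+\Xi_b)]\,yr+y^2+q^2a^2b^2,\qquad L=y^2+q(2m+q),
\end{align}
and put $C=(y^2+q^2a^2)(y^2+q^2b^2)$. Direct expansion gives
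\begin{align}\label{eq:Hid}
H(r,\Pi+qr)=\Pi\,\Delta,\qquad
H(\pm ia,y)=(y\mp iqa)(\Xi_ay\mp iaK_a),\qquad
q^2H(y/q,y)=C,
\end{align}
and likewise for $H(\pm ib,y)$.

Fix a generic $y$, and let $\rho_1,\rho_2$ be the roots of $H(r,y)$. Take the product of the first identity in (\ref{eq:Hid}) over the four roots of $N(r)=\Pi(r)+qr-y$. By the symmetry of the resultant, the product of the values of $\Pi$ is $C$, that of $\Delta$ is $\prod_i(y-y_i)$, and that of $H$ is $L^4N(\rho_1)N(\rho_2)$. Thus
\begin{align}
C\prod_{i=1}^6(y-y_i)=L^4\,[\Pi(\rho_1)+q\rho_1-y]\,[\Pi(\rho_2)+q\rho_2-y].
\end{align}
Under $y\to-y$ the roots $\rho_{1,2}$ change sign, so the two cross terms on the right are odd. By the other identities in (\ref{eq:Hid}), the even terms are
\begin{align}
L^4\,\Pi(\rho_1)\Pi(\rho_2)&=C\,(\Xi_a^2y^2+a^2K_a^2)(\Xi_b^2y^2+b^2K_b^2),\\
L^4(q\rho_1-y)(q\rho_2-y)&=C\,L^3 .
\end{align}
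Dividing by $C\,(\Xi_a\Xi_b)^6$, which is even in $y$, we obtain
\begin{align}
\tfrac12[\chi(s)+\chi(-s)]=(s^2+\cQ^2)^3+(s^2+\cJ_a^2)(s^2+\cJ_b^2).
\end{align}
All three even orders are therefore mass independent:
\begin{align}
e_2=1+3\cQ^2,\qquad e_4=\cJ_a^2+\cJ_b^2+3\cQ^4,\qquad e_6=\cJ_a^2\cJ_b^2+\cQ^6 .
\end{align}
The last one is the entropy product of \cite{CGP}. At $q=0$ they reduce to (\ref{eq:intro}) with $n=2$.

\end{document}
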